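# The minimax regret of trading-volume maximization with two-bit feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesari and Colomboni proved that the minimax regret of trading-volume maximization, with two-bit feedback and an $M$-Lipschitz valuation cdf, lies between $\Omega(\ln MT)$ and $O(\ln(MT)\ln T)$. They left the gap open. We show that the answer is $\Theta(\min\{T,\ln MT\})$, attained by a deterministic algorithm that knows neither $M$ nor $T$. We also determine the optimal coefficient of $\log_2M$, which is $1/2$. Finally, we give a bound for every continuous cdf in terms of the width of its near-median interval, with a matching lower bound.

## 1. Problem and results

In round $t$ a broker posts a price $P_t\in[0,1]$ to two traders with valuations $V_{2t-1},V_{2t}$. The valuations are i.i.d. in $[0,1]$, with an unknown continuous cdf $F$. A trade occurs if the price lies between them. The broker observes only $\mathbf 1\{V_{2t-1}\le P_t\}$ and $\mathbf 1\{V_{2t}\le P_t\}$.

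Put $g=2F-1$. A price $p$ produces a trade with probability $2F(p)(1-F(p))=\frac12-\frac12g(p)^2$ [1, Lemma 1]. The regret in the expected number of trades is therefore
$$R_T=\tfrac12\,\mathbb E\,\mathcal C_T,\qquad \mathcal C_T=\sum_{t\le T}g(P_t)^2 .$$
We call $g(P_t)^2$ the *cost* of round $t$. Let $R^*(M,T)$ be the minimax regret over $M$-Lipschitz cdfs. Throughout, $T\ge2$, $\lg=\log_2$, and $c,C$ denote positive absolute constants.

### Best previous results

Cesari and Colomboni [1, Theorems 2–4] proved:

- $R^*(M,T)\le 2+6\lg(MT)\ln T$.
- $R^*(2,T)\ge c\ln T$ for $T\ge C$, even with full feedback.
- $R^*(M,T)\ge c\ln(MT)$ for $M\ge16$ and $T\ge C\lg M$.

I know of no later bound stated for this problem, but a stronger one is implicit in work on stochastic root finding. Vakili, Salgia and Zhao [2] run a backtracking bisection, with sign tests based on the law of the iterated logarithm. Carried over to this setting, their analysis gives $O(\ln(MT)\ln\ln T)$. An iterated logarithm is unavoidable for an isolated sign test with unknown mean [3], so removing it requires sharing information between tests.

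The noisy binary search algorithms of [4, 5] are given a target accuracy and minimize the number of queries rather than their cost.

### New results

Define
$$\mathcal N_T=\{p:|g(p)|\le T^{-1/2}\},\qquad D_T=\Big\lceil\lg\frac1{|\mathcal N_T|}\Big\rceil,\qquad \Phi_T(d)=d\,\lg\Big(2+\frac{\lg T}{d}\Big).$$
The set $\mathcal N_T$ is a closed subinterval of $(0,1)$ of positive length. If $F$ is $M$-Lipschitz, then $|\mathcal N_T|\ge 1/(M\sqrt T)$, so
$$D_T\le \lg M+\tfrac12\lg T+1.$$
The function $\Phi_T$ is increasing and concave. It satisfies $d\le\Phi_T(d)\le d+\lg T$, and $\Phi_T(ad)\le a\Phi_T(d)$ for $a\ge1$.

**Theorem 1 (optimal order).** There is a deterministic algorithm with no input parameters such that, for every continuous $F$ and every $T$,
$$R_T\le C\,\Phi_T(D_T).$$
Moreover, for each $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\mathcal C_T\le C\,\Phi_T\big(D_T+\ln(1/\delta)\big)\quad\text{for all }T.$$
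For $M$-Lipschitz $F$, these bounds are $O(\ln MT)$ and $O(\ln(MT/\delta))$.

**Theorem 2 (optimal coefficient).** For every $\varepsilon>0$ there is a deterministic algorithm, given only $\varepsilon$, such that for every continuous $F$ and every $T$,
$$R_T\le(\tfrac12+\varepsilon)D_T+O_\varepsilon(\ln T).$$
For $M$-Lipschitz $F$, this is at most $(\frac12+\varepsilon)\lg M+O_\varepsilon(\ln T)$.

**Theorem 3 (the function $\Phi_T$ is optimal).** Let $D\ge2$ be an integer. For every randomized algorithm, even one that knows $D$ and $T$, there is a continuous $F$ that equals $1/2$ on an interval of length $2^{-D}$ and has
$$R_T\ge c\min\{T,\Phi_T(D)\}.$$

**Corollary 4.** For all $M,T\ge2$,
$$R^*(M,T)=\Theta\big(\min\{T,\ln(MT)\}\big).$$
If $\lg M\le T$ and $\ln T/\ln M\to0$, then $R^*(M,T)=(\frac12+o(1))\lg M$.

Theorems 1 and 3 also show that the minimax regret is $\Theta(\ln\ln T)$ when the medians fill an interval of fixed length at most $1/4$.

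The main new tool is the sign test of Section 2. It predicts the size of $|g(x)|$ from earlier tests at nearby prices, and demands extra evidence only at unexpected sizes. Monotonicity of $g$ limits how often the prediction can be far off.

## 2. Sign tests with small amortized cost

A *sample* at price $x$ is the value
$$Y=\mathbf 1\{V_{2t-1}\le x\}+\mathbf 1\{V_{2t}\le x\}-1$$
obtained by posting $x$ in a round $t$. It lies in $[-1,1]$ and has mean $g(x)$. By Hoeffding's inequality, the average of $n$ samples deviates from $g(x)$ by at least $u$ in a given direction with probability at most $e^{-nu^2/2}$.

Fix an integer $q\ge1$. Tests are run one after another, at adaptively chosen prices $x_1,x_2,\dots$, possibly with other rounds in between. Each finished test $i$ records a positive integer $k_i$.

**Test $j$.** Sort tests $1,\dots,j$ by price, breaking ties by index. For $i<j$, let $r_{ij}\ge1$ be the distance between the positions of $i$ and $j$ in this list. For integers $k\ge1$, set
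$$\rho_j(k)=\min\Big\{k,\ \min_{i<j}\max\{r_{ij},|k-k_i|\}\Big\},$$
$$\beta_j(k)=1+\lfloor\lg\rho_j(k)\rfloor,\qquad n_j(k)=16q\,4^k\beta_j(k).$$
In stage $k=1,2,\dots$, bring the number of samples in this test up to $n_j(k)$, and let $\hat\mu_j(k)$ be their average. Stop at the first $k$ with $|\hat\mu_j(k)|\ge2^{1-k}$. Record $k_j=k$ and answer with the sign of $\hat\mu_j(k)$.

The form of $\rho_j$ is inspired by Iacono's unified bound for search structures [6]. Since $\rho_j$ is 1-Lipschitz with positive integer values, $\beta_j$ changes by at most one per stage. Hence
$$2\le n_j(k+1)/n_j(k)\le8.\tag{1}$$
For an integer $r\ge1$, at most $2r$ earlier tests have $r_{ij}\le r$. So at most $r+2r(2r+1)\le7r^2$ values of $k$ have $\rho_j(k)\le r$, and
$$\#\{k:\beta_j(k)=b\}\le7\cdot4^b.\tag{2}$$

Write $\mu_j=g(x_j)$. A test that stops is *sound* if
$$|\hat\mu_j(k_j)-\mu_j|<2^{-k_j}\quad\text{and}\quad|\mu_j|<2^{3-k_j},$$
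and *faulty* otherwise. A sound test returns the sign of $\mu_j$ and satisfies
$$2^{-k_j}<|\mu_j|<2^{3-k_j}.\tag{3}$$

In the analysis, the algorithm runs forever. Almost surely, a test that never stops has $\mu_j=0$ and so costs nothing. Tests that never stop or never start are not faulty. Let $Z_j$ be the full cost of test $j$ if it is faulty, and $0$ otherwise.

**Lemma 5.** Conditionally on the history before test $j$,
$$\Pr(\text{test }j\text{ is faulty})\le60e^{-8q},\qquad \mathbb E\,e^{Z_j/1024}\le e^{1/16}.$$

*Proof.* Stopping at stage $k$ costs $z_k=n_j(k)\mu_j^2$.

First consider stages with $|\mu_j|<2^{3-k}$. A faulty stop at such a stage has probability at most $2e^{-8q\beta_j(k)}$, and $z_k\le1024q\beta_j(k)$. By (2), these stages contribute at most
$$14\sum_{b\ge1}4^be^{-8qb}\le57e^{-8q}$$
to the probability, and at most $14\sum_{b\ge1}4^be^{-7b}<0.052$ to the exponential moment.

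Next consider stages with $|\mu_j|\ge2^{3-k}$, which forces $k\ge3$. Reaching such a stage requires $|\hat\mu_j(k-1)|<2^{2-k}\le|\mu_j|/2$. By (1), this has probability at most
$$e^{-n_j(k-1)\mu_j^2/8}\le e^{-z_k/64}.$$
Along these stages, $z_k$ starts at no less than $1024q$ and at least doubles each time. They contribute at most $2e^{-16q}$ to the probability and $2e^{-15}$ to the moment.

Non-faulty outcomes contribute at most $1$ to the moment, and $1.053<e^{1/16}$. ∎

**Lemma 6 (amortization).** Let $J\ge1$ be the number of tests started by round $T$. Almost surely, the cost incurred in tests up to round $T$ is at most
$$Cq\,\Phi_T(J)+\sum_{j\le J}Z_j.$$
Its expectation is at most $Cq\,\Phi_T(\mathbb EJ)$.

*Proof.* Put $K=\lceil\frac12\lg T\rceil\le\lg T$. Sound tests with $k_j>K$ have $\mu_j^2\le16/T$, so together they cost at most $16$ up to round $T$.

Let $G$ be the set of sound tests $j\le J$ with $k_j\le K$. By (3), each costs at most $1024q\beta_j(k_j)$. Put $G_r=\{j\in G:\rho_j(k_j)\ge r\}$. We claim that
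$$|G_r|\le\min\{J,\ 6(J+K)/r\}.\tag{4}$$
This is trivial for $r<4$, and $G_r$ is empty for $r>K$. So assume $4\le r\le K$.

Let $\pi(j)$ be the position of test $j$ in the sorted list of all $J$ tests. Inserting tests never decreases distances in the list. Thus any $i<j$ in $G_r$ satisfy
$$\max\{|\pi(i)-\pi(j)|,\ |k_i-k_j|\}\ge\rho_j(k_j)\ge r.$$
Let $\kappa_j=\lg(1/|\mu_j|)\in[0,K]$. By (3), $k_j-3<\kappa_j<k_j$. Since also $|\pi(i)-\pi(j)|\ge1$, we get
$$|\pi(i)-\pi(j)|+|\kappa_i-\kappa_j|\ge r-2\ge r/2.$$

Because $g$ is monotone, $\kappa_j$ is nondecreasing in $\pi(j)$ among the tests in $G_r$ with $\mu_j<0$. For these tests, the numbers $\pi(j)+\kappa_j$ are therefore $r/2$-separated in an interval of length $J+K$. The same holds for $\pi(j)-\kappa_j$ among those with $\mu_j>0$. Hence $|G_r|\le2+4(J+K)/r\le6(J+K)/r$, proving (4).

Summing (4) over powers of two gives
$$\sum_{j\in G}\beta_j(k_j)=\sum_{h\ge0}|G_{2^h}|\le J\big(6+\lg(1+K/J)\big)\le7\Phi_T(J).$$
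This proves the first statement.

The event $\{j\le J\}$ is determined before test $j$. By Lemma 5 and Jensen's inequality, $Z_j$ has conditional mean at most $64$. So $\mathbb E\sum_{j\le J}Z_j\le64\,\mathbb EJ$, and concavity of $\Phi_T$ gives the second statement. ∎

## 3. Backtracking and the proof of Theorem 1

We use the backtracking idea of Feige, Raghavan, Peleg and Upfal [7], also used in [2, 4]. Fix an integer $L\ge1$. Consider the infinite tree with root $[0,1]$ in which the children of a node are its $2^L$ equal closed subintervals. The walk starts at the root.

**A step at node $[x,y]$.** Test $x$ and $y$.

- If the answers are not $(-,+)$, move to the parent. The root is its own parent.
- Otherwise, use further tests to find a child whose left endpoint was answered $-$ and whose right endpoint was answered $+$ during this step. Move to that child.

Ordinary bisection always finds such a child with $L$ tests. A step is *faulty* if it contains a faulty test.

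Fix $T$. The nodes that contain $\mathcal N_T$ in their interior form a path $I_0\supset\dots\supset I_d$ from the root. Since $|\mathcal N_T|<2^{-dL}$, we have $dL<D_T$.

**Lemma 7.** Suppose $S$ steps have started by round $T$, and $f$ of the first $S-1$ are faulty. Then all but at most $2f$ of the $S$ steps are first visits to path nodes. In particular, $S\le d+1+2f$.

*Proof.* A sound test finished by round $T$ has $4^{k_j}\le T$. By (3), its price lies outside $\mathcal N_T$, and its answer correctly tells on which side.

Consequently, a non-faulty step finished by round $T$ moves from an off-path node to its parent, or from a path node to the next path node. It cannot start at $I_d$. It thus lowers the tree distance to $I_d$ by one. Any other step raises this distance by at most one.

Let $I_h$ be the deepest path node at which one of the $S$ steps starts. Exactly $h+1$ steps are first visits to path nodes. At the start of step $S$, the distance to $I_d$ is at least $d-h$ and at most $d-(S-1)+2f$. Hence $S-(h+1)\le2f$. ∎

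**Proof of Theorem 1.** Take $L=q=1$ and use bisection, so that $J\le3S$ and $d+1\le D_T$.

Let $X_j$ indicate that test $j$ is faulty. By Lemma 5, its conditional exponential moment satisfies $\mathbb Ee^{X_j}\le1+60e^{-8}(e-1)\le e^{1/12}$. Apply Ville's inequality to the two resulting exponential supermartingales. For each $u>0$, each of the following holds for all $n$ with probability at least $1-e^{-u}$:
$$\sum_{j\le n}X_j\le\frac n{12}+u,\qquad\sum_{j\le n}Z_j\le64n+1024u.$$

On the first event, Lemma 7 gives $S\le D_T+S/2+2u$. Hence, for every $T$,
$$J\le6D_T+12u.$$
Taking $u=\ln(2/\delta)$ and applying Lemma 6 proves the high-probability bound. Integrating the tail gives $\mathbb EJ\le6D_T+12$, and Lemma 6 proves the bound on $R_T$. ∎

## 4. Proof of Theorem 2

We now take $L$ large and guess the correct child by a cheaper procedure before resorting to bisection.

Fix $0<\varepsilon\le1/100$ and a large integer $\ell$. Put
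$$L=\ell^4,\qquad q=\lceil\ln\ell\rceil,\qquad\eta=\varepsilon^4/10.$$
Constants in $O_\varepsilon(\cdot)$ and $\Omega_\varepsilon(\cdot)$ do not depend on $\ell$.

### 4.1 Gaining one bit per unit of cost

Let $\psi(v)=2v/(1+v^2)$. If a sample $Y$ has mean $v\in[0,1]$, then
$$\mathbb E\ln(1+\psi(v)Y)\ge v^2\ln2.\tag{5}$$
To see this, note that $\Pr(Y=\pm1)=(1\pm v)^2/4$. So $Y\ne0$ with probability $(1+v^2)/2$, and on that event $Y$ has conditional mean $\psi(v)$. The left side of (5) therefore equals
$$\frac{1+v^2}{2}\Big(1-h_2\Big(\frac{1+\psi(v)}2\Big)\Big)\ln2,$$
where $h_2$ is binary entropy in bits. The standard inequality $h_2(p)\le2\sqrt{p(1-p)}$ [8] bounds the entropy term by $(1-v^2)/(1+v^2)$, which gives (5).

Let $\hat a,\hat b\in[0,1]$ with $m=\max\{\hat a,\hat b\}>0$. These will estimate $|g|$ on the two sides of the median. Call a number *small* if it is below $\varepsilon^2m$. At most one of $\hat a,\hat b$ is small. Define
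$$\lambda(v)=\begin{cases}\varepsilon^2m&v\text{ small},\\(1-\varepsilon)\psi(v)&\text{otherwise},\end{cases}\qquad
\theta=\begin{cases}4\varepsilon^2m&\hat a\text{ small},\\-4\varepsilon^2m&\hat b\text{ small},\\0&\text{otherwise},\end{cases}$$
$$U_+=1+\lambda(\hat b)(Y-\theta),\qquad U_-=1-\lambda(\hat a)(Y-\theta),\qquad\alpha=\frac{\lambda(\hat a)}{\lambda(\hat a)+\lambda(\hat b)}.$$
Both $\lambda(\hat a)$ and $\lambda(\hat b)$ are at most $\min\{2m,1-\varepsilon\}$. We have $U_\pm\ge\varepsilon/2$ and $\alpha U_++(1-\alpha)U_-=1$.

**Lemma 8.** Let $Y$ be a sample with mean $v$.

1. If $|v|\le2m$, then $\mathbb E\ln U_\pm\ge-O_\varepsilon(m^2)$.
2. If $v\ge0$ and $|v-\hat b|\le\varepsilon^4m$, then
$$\mathbb E\ln U_+\ge\Gamma(v):=\max\{(1-16\varepsilon)v^2\ln2,\ \varepsilon^4m^2/2\}.$$
Symmetrically, $\mathbb E\ln U_-\ge\Gamma(v)$ if $v\le0$ and $|v+\hat a|\le\varepsilon^4m$.

*Proof.* Part 1 follows from $\ln(1+x)\ge x-O_\varepsilon(x^2)$ for $x\ge-1+\varepsilon/2$.

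For part 2, write $\lambda=\lambda(\hat b)$. If $\hat b$ is small, then $\theta=-4\lambda$. Using $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$,
$$\mathbb E\ln U_+\ge\lambda(v+4\lambda)-2\lambda^2\ge2\varepsilon^4m^2\ge v^2,$$
which suffices.

If $\hat b$ is not small, then $\hat b/v\in[1-\varepsilon,1+\varepsilon]$. On $(0,1]$, $\psi$ increases and $\psi(v)/v$ decreases, so $\psi(\hat b)/\psi(v)$ lies between $1$ and $\hat b/v$. Thus $\lambda=t\psi(v)$ for some $t\in[1-2\varepsilon,1]$. Concavity and (5) give
$$\mathbb E\ln(1+\lambda Y)\ge(1-2\varepsilon)v^2\ln2.$$
If $\theta\ne0$, then $\hat b=m$ and $0<\lambda\theta\le8\varepsilon^2m^2$. Since $1+\lambda Y\ge\varepsilon$, including $\theta$ lowers the logarithm by at most
$$-\ln(1-8\varepsilon m^2)\le9\varepsilon m^2\le14\varepsilon v^2\ln2.$$
This proves the first bound in $\Gamma$. It implies the second, because $v\ge(1-\varepsilon)\varepsilon^2m$. ∎

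### 4.2 Guessing the child

The weight update below is a form of probabilistic bisection [9]. The split update and the idea of examining frequently chosen cells follow Gretta and Price [5].

**Procedure Guess$([x,y],k)$.** Put $s=2^{-k}$ and $n=4^k$. Call the children of $[x,y]$ *cells*, numbered from left to right.

1. **Estimate.** Take $\ell n$ samples at each of $x$ and $y$. Let $\hat a,\hat b$ be the absolute values of the two averages. Give up if both vanish. Give each cell weight $w_i=2^{-L}$.
2. **Bet.** In each betting round, the *pivot* is the first cell $i$ with $w_1+\dots+w_i\ge\alpha$. Take one sample $Y$ at its right endpoint. Multiply the leftmost $\alpha$ of the total weight by $U_+$ and the rest by $U_-$, splitting the pivot's weight accordingly. The total stays $1$.
3. **Audit.** After a cell has been the pivot for the $\ell^3n$-th time, take $\ell n$ fresh samples at each of its endpoints. Return this cell if the left average is below $\theta$ and the right average is above $\theta$. Otherwise resume betting.
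4. Give up after $\ell^5n$ betting rounds.

There are at most $\ell^2$ audits, so Guess lasts at most $5\ell^5n$ rounds. By monotonicity of $g$, its cost is always at most
$$5\ell^5\,4^k\max\{g(x)^2,g(y)^2\}.\tag{6}$$

**Lemma 9.** Suppose $a=-g(x)$ and $b=g(y)$ are positive and $s<\max\{a,b\}<8s$. Suppose some cell $i^*=[x',y']$ has $g(x')\le-(1-\eta)a$ and $g(y')\ge(1-\eta)b$. Then Guess returns $i^*$ with probability $1-O_\varepsilon(1/\ell)$, and its expected cost is at most
$$\frac L{1-16\varepsilon}+O_\varepsilon(\ell^3).$$

*Proof.* Each round costs at most $64s^2$. So estimation and audits cost $O(\ell^3)$, and the whole call costs $O(\ell^5)$.

Except with probability $4e^{-\ell\eta^2/2}$, both $|\hat a-a|$ and $|\hat b-b|$ are at most $\eta s$. Condition on such estimates. Then $0.9s\le m\le9s$. At every cell endpoint $p\ge y'$, we have $g(p)>0$ and
$$|g(p)-\hat b|\le9\eta s\le\varepsilon^4m.$$
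The symmetric statement holds at endpoints $p\le x'$.

By the definition of $\theta$, it follows that $g(p)\ge\theta+\varepsilon^2m/2$ for $p\ge y'$, and $g(p)\le\theta-\varepsilon^2m/2$ for $p\le x'$. Say an audit *errs* if it accepts a cell other than $i^*$ or rejects $i^*$. The probability that some audit errs is at most $2\ell^2e^{-\Omega_\varepsilon(\ell)}$.

Let $\sigma$ be the number of betting rounds until $i^*$ is audited or Guess ends, whichever comes first. Let $v_t$ be the mean of the sample in betting round $t$. Consider the conditional expected change in $\ln w_{i^*}$.

- If the pivot is right of $i^*$, the price is at least $y'$ and $w_{i^*}$ is multiplied by $U_+$. If the pivot is left of $i^*$, the price is at most $x'$ and the factor is $U_-$. In both cases the expected change is at least $\Gamma(v_t)$.
- If the pivot is $i^*$, the factor is a convex combination of $U_+$ and $U_-$, with coefficients fixed before sampling. By concavity, the expected change is at least $-O_\varepsilon(s^2)$. At most $\ell^3n$ of the first $\sigma$ rounds are of this kind, and each has $\Gamma(v_t)=O(s^2)$.

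The quantity $\ln w_{i^*}$ starts at $-L\ln2$ and never exceeds $0$. Optional stopping at the bounded time $\sigma$ gives
$$\mathbb E\sum_{t\le\sigma}\Gamma(v_t)\le L\ln2+O_\varepsilon(\ell^3).$$
The two terms in $\Gamma$ yield
$$\mathbb E\sum_{t\le\sigma}v_t^2\le\frac L{1-16\varepsilon}+O_\varepsilon(\ell^3),\qquad\mathbb E\sigma=O_\varepsilon(\ell^4n).$$

If no audit errs, there is no betting after round $\sigma$, and Guess returns $i^*$ unless $\sigma=\ell^5n$. By Markov's inequality, the latter event has probability $O_\varepsilon(1/\ell)$. Inaccurate estimates and audit errors have probability exponentially small in $\ell$, so they add $O_\varepsilon(1)$ to the expected cost. ∎

### 4.3 The algorithm and its cost

Run the walk of Section 3. When the two endpoint tests answer $(-,+)$, call Guess with $k$ equal to the smaller of their stopping stages. If it returns a child, test that child's endpoints, and move there if the answers are $(-,+)$. If Guess gives up or this check fails, use ordinary bisection.

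A step has at most $L+4$ tests. By Lemma 5, it is faulty with conditional probability $O(\ell^{-4})$, so $\mathbb Ef\le O(\ell^{-4})\,\mathbb ES$. For large $\ell$, Lemma 7 then gives
$$\mathbb ES\le2(d+1),\qquad\mathbb Ef=O\big((d+1)\ell^{-4}\big).$$

Write $I_h=[x_h,y_h]$. Call a depth $h<d$ *regular* if
$$|g(x_{h+1})|\ge(1-\eta)|g(x_h)|\quad\text{and}\quad g(y_{h+1})\ge(1-\eta)g(y_h).$$
The product $|g(x_h)g(y_h)|$ starts at $1$, is nonincreasing, and stays above $1/T$. Hence at most $\eta^{-1}\ln T$ depths $h<d$ are not regular.

Call a step *regular* if it is the first visit to $I_h$ for a regular $h$. This is determined when the step starts. There are at most $d$ regular steps. By Lemma 7, the expected number of other steps started by round $T$ is $O_\varepsilon(\ln T+d\ell^{-4})$.

We now bound the contribution of a step, conditionally on the history at its start.

**Any step.** It has $O(\ell^4)$ tests. Every test that stops satisfies $4^{k_j}\mu_j^2\le64+Z_j$. By (6) and Lemma 5, the cost of Guess has second moment $O(\ell^{10})$, and hence mean $O(\ell^5)$.

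**A regular step.** If both endpoint tests are sound, then by (3) Lemma 9 applies with $i^*=I_{h+1}$. The complementary event has probability $O(\ell^{-8})$. By Cauchy–Schwarz, it contributes $O(\ell)$ to the expected cost of Guess. That expected cost is therefore at most $L/(1-16\varepsilon)+O_\varepsilon(\ell^3)$. Bisection is needed with probability $O_\varepsilon(1/\ell)$, so the expected number of tests is $O_\varepsilon(\ell^3)$.

Summing over steps gives $\mathbb EJ=O_\varepsilon(d\ell^3+\ell^4\ln T)$. By Lemma 6, the tests have expected cost at most $Cq(\mathbb EJ+\lg T)$. Adding the calls to Guess,
$$\mathbb E\,\mathcal C_T\le dL\Big(\frac1{1-16\varepsilon}+O_\varepsilon\Big(\frac{\ln\ell}{\ell}\Big)\Big)+O_\varepsilon(\ell^5\ln T).$$
Recall that $dL<D_T$ and $R_T=\frac12\mathbb E\,\mathcal C_T$. Choosing $\ell$ large in terms of $\varepsilon$, and then rescaling $\varepsilon$, proves Theorem 2. ∎

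## 5. Lower bounds

For Theorem 3, put $d=D-1$. It suffices to use nondecreasing step functions $g$ that have finitely many dyadic breakpoints, satisfy $g(0)=-1$ and $g(1)=1$, and vanish on an open interval of length $2^{-d}$. The feedback at $p$ is then two independent Bernoulli$((1+g(p))/2)$ bits.

To justify this, interpolate $g$ linearly on finer and finer dyadic grids. The interpolants come from continuous cdfs, eventually vanish on an interval of length $2^{-D}$, and converge to $g$ pointwise. For a fixed random seed of the algorithm, the expected cost is a polynomial in finitely many values of $g$. So the expected costs converge, by bounded convergence.

### 5.1 The counting bound

This is essentially the argument of [1, Appendix C]. Choose one of the $2^d$ open dyadic cells of length $2^{-d}$ uniformly at random. Outside it, let $g=-1$ on the left and $g=1$ on the right.

Until a price falls in the cell, each round costs $1$ and has only two possible feedback values. For a fixed seed, at most $2^t-1$ choices of the cell are therefore hit by round $t$. With $\tau=\min\{T,d\}\ge1$,
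$$\mathbb E\,\mathcal C_T\ge\sum_{t\le\tau}\big(1-(2^t-1)2^{-d}\big)\ge\max\{\tau-2,\tfrac12\}\ge\tau/5.\tag{7}$$

**Proof of Corollary 4.** Take $d=\lfloor\lg M\rfloor$ and let $g$ be linear inside the cell, so that $F$ is $M$-Lipschitz. Then (7) gives
$$R^*(M,T)\ge c\min\{T,\ln M\}\quad\text{and}\quad R^*(M,T)\ge\tfrac12\min\{T,\lg M\}-\tfrac32.$$
Also $R^*(M,T)\ge R^*(2,T)\ge c\ln T$, by [1, Theorem 2] for large $T$ and by (7) for bounded $T$. The matching upper bounds are Theorems 1 and 2, together with $R_T\le T/2$. ∎

### 5.2 Proof of Theorem 3

If $\lg T/d$ is below a large absolute constant, then $\Phi_T(D)=O(d)$. In that case, apply (7) with $g=0$ inside the cell.

Otherwise put
$$H=\big\lfloor\sqrt{\lg T/d}\big\rfloor,\qquad T_i=H^{i(H+1)},\qquad\Lambda=\frac{\ln H}{20}.$$
Then $T_d\le T$, and $H$ exceeds any prescribed constant. We force expected cost $\Lambda/4$ in each time window $(T_{i-1},T_i]$, using a many-scales argument in the spirit of Farrell [3].

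**Construction.** Start with $g_0=0$ on $(0,1)$. Suppose $g_{i-1}$ vanishes on a dyadic interval $(x,y)$ of length $2^{1-i}$, and $g_{i-1}^2\ge1/T_{i-1}$ elsewhere. Let $z$ be the midpoint of this interval. Let $\mathbb P_0$ be the law of the run under $g_{i-1}$.

Let $N$ count the rounds in window $i$ with $P_t\ge z$. Either $N$, or the analogous count for $P_t\le z$, is at least $T_i/4$ with $\mathbb P_0$-probability at least $1/2$. By symmetry, assume it is $N$.

For $k=1,\dots,H$, put $\gamma_k=(T_{i-1}H^k)^{-1/2}$. Let $\mathbb P_k$ be the law obtained by changing $g_{i-1}$ to $\gamma_k$ on $[z,y)$. This preserves monotonicity, and $\gamma_k^2\ge H/T_i$.

**An information bound.** For $u>0$, stop the run at time $T_i$, or just before the feedback of the first round that makes the running value of $\gamma_k^2N$ exceed $u$, whichever comes first. The stopped transcript, including the seed, determines whether $\gamma_k^2N>u$. If not, it determines $N$.

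This transcript contains feedback from at most $T_{i-1}+u/\gamma_k^2$ rounds with prices in $[z,y)$. Each such round contributes at most $2\gamma_k^2$ to the Kullback–Leibler divergence, and other rounds contribute nothing. By the chain rule, the stopped laws satisfy
$$\mathrm{KL}(\mathbb P_k\,\|\,\mathbb P_0)\le2/H+2u.\tag{8}$$

**Choosing the scale.** We have $\mathbb P_0(\gamma_k^2N>H^{-1/2})\ge1/2$, because $\gamma_k^2T_i/4\ge H/4$. For large $H$, Pinsker's inequality and (8) with $u=H^{-1/2}$ give
$$\mathbb P_k(\gamma_k^2N>H^{-1/2})\ge9/20\quad\text{for every }k.$$

Since $\Lambda\le H^{1/2}$, the events $A_k=\{H^{-1/2}<\gamma_k^2N\le\Lambda\}$ are disjoint. Choose $k$ with $\mathbb P_0(A_k)\le1/H$. Data processing and (8) with $u=\Lambda$ give
$$\mathbb P_k(A_k)\ln H-\ln2\le2/H+2\Lambda.$$
Thus $\mathbb P_k(A_k)\le3/20$ for large $H$, and
$$\mathbb P_k(\gamma_k^2N>\Lambda)\ge3/10.\tag{9}$$
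Let $g_i$ be this $k$-th alternative. It vanishes on $(x,z)$ and has $g_i^2\ge1/T_i$ elsewhere, so the construction continues.

**Combining the windows.** The final function $g_d$ differs from $g_i$ only where $g_i=0$, and there $g_d^2\le1/(HT_i)$. The divergence between the laws of the first $T_i$ rounds under $g_d$ and $g_i$ is therefore at most $2/H$. By Pinsker's inequality, the event in (9) has probability at least $1/4$ under $g_d$. On that event, window $i$ costs more than $\Lambda$, because $g_d\ge\gamma_k$ on $[z,1]$. Summing over the $d$ windows,
$$\mathbb E\,\mathcal C_T\ge d\Lambda/4\ge c\,\Phi_T(D).\qquad∎$$

## 6. What remains open

The absolute constants above are large and have not been optimized. The optimal coefficient of $\ln T$ for fixed $M$ is not determined here.
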